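\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Compiler Optimization for Quantum Computing\\ Using Shortest Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quality of a compiled quantum circuit depends on which optimization passes are applied and in which order. Leading compilers learn or search for this order, without a guarantee on what a different order might have achieved. In this work, we compute the best outcome directly. For any pair of qubits, a linear-time sweep finds the exact minimum number of variable-angle entangling gates over all rewrites of that pair throughout the circuit. This covers pass sequences of any length. For any fixed number of qubits, and also for CNOT-type hardware, the optimal log-fidelity is approximated within a factor $1+\varepsilon$ in linear time. On lattice devices, this yields a compiler that loses at most an $\varepsilon$-fraction of the input cost to any flow with a bounded number of rounds of local passes, on every circuit. Conversely, there are six-qubit circuits with $8r$ CNOTs from which no sequence of conventional peephole passes removes a single one, while the sweep leaves at most $40$. All results are proved. No experiments are reported.
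\end{abstract}

\section{Introduction}

Classical compilers improve a program through many small passes, each of which can create or destroy opportunities for the others. There are two established responses to this \emph{phase ordering} problem. One is to search for, or learn, a good order. The other is to replace a family of passes by one procedure that is at least as strong as all of their orders~\cite{click,tate}.

Pass ordering for quantum circuits has mostly followed the first route. Quetschlich, Burgholzer, and Wille~\cite{source} modeled compilation as a Markov decision process over passes from Qiskit and TKET. Their reinforcement learning agent exceeded the expected fidelity of Qiskit on $73\%$ and of TKET on $80\%$ of the circuits it was trained on. Later systems extended this approach considerably~\cite{predictor,mills,tuniq,qtuner}. Two limitations remain:
\begin{enumerate}
\item The evidence is statistical. For a given circuit, nothing bounds the distance to the best pass sequence.
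\item Even a perfect policy only finds savings that some sequence of its passes exposes.
\end{enumerate}

In this work, we address both by taking the second route for the optimization stage of the flow. We describe all rewrites of a group of qubits as walks that must meet a list of constraints. For Clifford circuits, this viewpoint is due to Bravyi et al.~\cite{bravyi}, who search a finite state space. For general circuits, the states form a continuum. We show that the problem can nevertheless be solved in linear time: exactly for two qubits with variable-angle gates (Theorem~\ref{thm:pair}), and to any accuracy for larger groups (Theorem~\ref{thm:cluster}).

This allows a comparison with all policies of a class at once. No bounded-horizon policy over local passes does substantially better on any lattice circuit (Theorem~\ref{thm:lattice}). Every policy over conventional peephole passes, even with an unbounded horizon, does worse by an unbounded factor on some circuits (Theorem~\ref{thm:gap}).

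Section~\ref{sec:back} fixes the circuit model. Section~\ref{sec:frame} develops the framework and relates it to earlier work. Section~\ref{sec:study} compares it with pass-ordering policies, and Section~\ref{sec:concl} concludes.

\section{Background: Quantum Circuit Optimization}\label{sec:back}

A \emph{circuit} is a list of single-qubit gates and \emph{entanglers} $R_{ab}(\theta)=\exp(-\ii\theta Z_aZ_b/2)$ on the couplers $\{a,b\}$ of a device. Some qubits may be measured at the end. A \emph{variable-angle} device offers every $\theta$, as in the gate set used in~\cite{mills}. A \emph{fixed-angle} device offers only $\theta=\pi/2$, which equals CNOT, CZ, and ECR up to single-qubit gates. Two fixed-angle entanglers suffice to realize any $R_{ab}(\theta)$.

The \emph{cost} of a gate is the negative logarithm of its fidelity. It may depend on the type of the gate and on its qubits, but not on its angle. Costs add, and the \emph{expected fidelity} is $F(C)=e^{-\cost(C)}$. The readout factor is omitted because no rewrite below changes it. We allow two conventions for single-qubit gates:
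\begin{itemize}
\item all of them are \emph{free}, or
\item $Z$-rotations are free and the remaining native gates, $\sqrt X$ and $X$, are paid for.
\end{itemize}
The ratio between the largest and the smallest positive gate cost is denoted by $\kappa$. Running times count exact operations on real numbers, including comparisons and roots of polynomials of bounded degree.

We write $\doteq$ for equality up to a global phase. For unit vectors $u,v\in\mathbb R^3$, let $\sigma_u=u_1X+u_2Y+u_3Z$ and $R^{uv}(\theta)=\exp(-\ii\theta\,\sigma_u\otimes\sigma_v/2)$. This is an entangler conjugated by single-qubit gates, and $u,v$ are its \emph{axes}.

\begin{example}\label{ex:family}
Fix $0<\beta<\alpha<\pi/2$ and consider $P=R^{xx}(\alpha)R^{yy}(\beta)$ on qubits $1$ and $2$. It can be realized with two fixed-angle entanglers~\cite{vidal}. Take the unit vectors $u\propto(-\sin\alpha,\sin\beta,0)$ and $v\propto(1,1,0)$, add \emph{leaf} qubits $a_1,\dots,a_k,b_1,\dots,b_k$, and set
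\[
G_1=\prod_{l=1}^k R^{uz}_{1a_l}(\tfrac\pi2),\qquad
G_2=\prod_{l=1}^k R^{vz}_{2b_l}(\tfrac\pi2).
\]
The circuit $B_{k,r}$ applies the \emph{layers} $G_1,P,G_2,P^\dagger$ in this order, $r$ times, without measurements. It contains $(2k+4)r$ fixed-angle entanglers.
\end{example}

Peephole passes exchange commuting gates, cancel inverse gates, and resynthesize small blocks. A redundancy can escape all of them if it concerns a factor of a block that is not one of its gates.

\begin{example}\label{ex:hidden}
Conjugating by $P$ gives
\begin{align*}
\sqrt2\,P^\dagger(1\otimes\sigma_v)P={}&1\otimes(\cos\beta\,X+\cos\alpha\,Y)\\
&+(\sin\beta\,Y-\sin\alpha\,X)\otimes Z .
\end{align*}
This operator commutes with $\sigma_u\otimes1$. Hence $G_1$ commutes with $P^\dagger G_2P$, although it does not commute with $P$.
\end{example}

\section{Proposed Framework}\label{sec:frame}

We first characterize everything that can be done to a group of qubits while the rest of the circuit stays fixed. Afterwards, we optimize over these possibilities.

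\subsection{Modeling as a Shortest-Walk Problem}

Let $Q$ be a set of qubits. A gate is \emph{internal} if it acts within $Q$. An entangler is \emph{crossing} if exactly one of its qubits lies in $Q$. Let the crossing gates of $C$ touch the wires $w_1,\dots,w_L\in Q$ in this order, and let $C(\varphi)$ result from replacing their angles by $\varphi\in\mathbb R^L$.

A \emph{$Q$-rewrite} of $C$ is a circuit $C'$ that differs from $C$ only in its internal gates and satisfies $C'(\varphi)\doteq D\,C(\varphi)$ for all $\varphi$. Here, $D$ is a fixed diagonal unitary on the measured qubits of $Q$, so the outcome statistics are preserved. The least cost of the internal gates of a $Q$-rewrite is denoted by $\OPT_Q$.

Let $V_t$ be the product of the internal gates before the $t$-th crossing gate, let $V_{L+1}$ be the product of all internal gates, and set $E_t=V_t^\dagger Z_{w_t}V_t$.

\begin{lemma}\label{lem:view}
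A circuit $C'$ that differs from $C$ only in its internal gates is a $Q$-rewrite if and only if $E'_t=E_t$ for $t=1,\dots,L$ and $V'_{L+1}\doteq DV_{L+1}$ for some $D$ as above.
\end{lemma}

\begin{proof}
Moving all non-crossing gates to the end gives
\[
C(\varphi)=(V_{L+1}\otimes U)\,
e^{-\ii\varphi_LE_L\otimes O_L/2}\cdots e^{-\ii\varphi_1E_1\otimes O_1/2},
\]
where $U$ and the traceless involutions $O_t$ do not depend on the internal gates. This proves sufficiency. For necessity, $\varphi=0$ yields the condition on $V'_{L+1}$. If only $\varphi_t$ is nonzero, the $t$-th exponentials of $C$ and $C'$ must then agree up to a phase. For small $\varphi_t$, they have the same nonzero trace. So the phase is $1$ and $E'_t=E_t$.
\end{proof}

Thus, the validity of a rewrite depends only on the gates touching $Q$. It follows that $Q$-rewrites compose, that rewrites of disjoint sets can be combined freely, and that a $Q$-rewrite is also a rewrite of any superset of $Q$.

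The conditions of Lemma~\ref{lem:view} are preserved by resynthesizing a block of internal gates, by moving an internal gate past a nontrivial gate it commutes with, and by dropping an internal diagonal gate before measurement. Hence, $\OPT_Q$ is a lower bound for \emph{every} sequence of such steps, however long it is and however much the cost rises along the way.

A \emph{walk} is a sequence of unitaries on $Q$, called \emph{stops}. Each stop arises from its predecessor by one paid internal gate, with arbitrary free gates before and after it. A stop $V$ \emph{serves} the index $t$ if, for some product $\ell$ of free gates,
\begin{align*}
\ell V&\doteq1 &&(t=0),\\
(\ell V)^\dagger Z_{w_t}(\ell V)&=E_t &&(1\le t\le L),\\
\ell V&\doteq DV_{L+1}\text{ for some }D &&(t=L+1).
\end{align*}
A walk serves a range of indices if its stops serve them in order. One stop may serve several indices or none.

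By Lemma~\ref{lem:view}, the internal gates of a rewrite trace out a walk that serves $0,\dots,L+1$. Conversely, such a walk becomes a rewrite by inserting the required free gates and each crossing gate at its stop. Therefore, $\OPT_Q$ is the least cost of a walk serving $0,\dots,L+1$.

\subsection{Exact Optimization of Qubit Pairs}

Let $Q=\{1,2\}$ be a coupler of a variable-angle device with free single-qubit gates. We use the standard double cover $\rho:SU(4)\to SO(6)$ (see, e.g.,~\cite{glaudell}). In a suitable orthonormal basis $e_1,e_2,e_3,f_1,f_2,f_3$ of $\mathbb R^6$, it acts as follows:
\begin{itemize}
\item A gate on qubit $1$ acts by its Bloch rotation on $W_0=\langle e_1,e_2,e_3\rangle$. A gate on qubit $2$ does so on $W_0^\perp$.
\item $R^{uv}(\theta)$ rotates $\sum u_je_j$ towards $\sum v_jf_j$ by the angle $\theta$.
\end{itemize}
A global phase only affects the sign of $\rho(V)$. So every two-qubit unitary has a well-defined \emph{position}
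\[
\pos(V)=\rho(V)^{-1}W_0,
\]
which is a three-dimensional subspace of $\mathbb R^6$. For two positions, let $d(W,W')=3-\dim(W\cap W')$. For subspaces $A$ and $B$, the \emph{interval} $[A,B]$ consists of the positions $W$ with $A\subseteq W\subseteq B$. Define $I_0=\{W_0\}$ and
\[
I_t=\rho(V_t)^{-1}
\begin{cases}
[\langle e_1,e_2\rangle,\ \mathbb R^6]&\text{if }w_t=1,\\
[0,\ \langle f_1,f_2\rangle^\perp]&\text{if }w_t=2.
\end{cases}
\]
If both qubits are measured, let
\[
I_{L+1}=\rho(V_{L+1})^{-1}[\langle e_1,e_2\rangle,\langle f_1,f_2\rangle^\perp].
\]
Otherwise, let $I_{L+1}=\{\pos(V_{L+1})\}$.

\begin{lemma}\label{lem:geo}
The least number of internal entanglers of a $Q$-rewrite is the minimum of $\sum_{t=1}^{L+1}d(W_{t-1},W_t)$ over all $W_t\in I_t$.
\end{lemma}

\begin{proof}
The stabilizer of $W_0$ in $SO(6)$ is $\pm(SO(3)\times SO(3))$. Hence, two stops have the same position exactly if they differ by subsequent free gates and a phase.

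Next, $\pos(R(\theta))=\langle e_1,e_2,\cos\theta\,e_3-\sin\theta\,f_3\rangle$. Varying the angle and the axes gives precisely the positions that share a two-dimensional subspace with $W_0$. By symmetry, one entangler leads from any $W$ to precisely those $W'$ with $d(W,W')\le1$. Such a step changes the dimension of the intersection with a target position by at most one. Exchanging one basis vector at a time attains this bound. So $d$ is the least number of entanglers between two positions.

Finally, $-\ii E_t/2$ corresponds under $\rho$ to the generator of rotations in the plane $A_t=\rho(V_t)^{-1}\langle e_1,e_2\rangle$ if $w_t=1$, and in $A_t=\rho(V_t)^{-1}\langle f_1,f_2\rangle$ if $w_t=2$. A stop $V$ serves $t$ exactly if $VE_tV^\dagger$ acts on wire $w_t$ alone. This means $A_t\subseteq\pos(V)$ or $A_t\perp\pos(V)$, respectively, that is, $\pos(V)\in I_t$. The same criterion holds for $t=0$. It holds for $t=L+1$ because a diagonal two-qubit gate is some $R(\theta)$ up to free gates and a phase.
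\end{proof}

\begin{example}\label{ex:walk}
In $B_{k,r}$, all crossing gates on wire $1$ have $E_t=\sigma_u\otimes1$. Those on wire $2$ have the operator from Example~\ref{ex:hidden}. It has the form $\cos\gamma\;1\otimes\sigma_c+\sin\gamma\;\sigma_u\otimes Z$ with a unit vector $c\perp z$. A single entangler with axes $u$ and $c\times z$ conjugates it to $1\otimes\sigma_c$ and fixes $\sigma_u\otimes1$. The position of this entangler lies in all of $I_1,\dots,I_L$. Going there and back takes two entanglers instead of $4r$.
\end{example}

Positions form a nine-dimensional manifold, so they cannot be tabulated. The key observation is that the optimal ones always form an interval, which two subspaces suffice to describe.

\begin{lemma}\label{lem:proj}
Let $S=[A,B]$ be nonempty. The members of $I_t$ that are closest to $S$ form an interval. This interval, and a member of $S$ closest to a given position, can be computed in constant time.
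\end{lemma}

\begin{proof}
Let $W$ be a position and $W'\in S$. Then $W\cap W'\subseteq W\cap B$, and $(W\cap W')/(W\cap A)$ embeds into $W'/A$. This proves ``$\ge$'' in
\begin{equation}\label{eq:dist}
\begin{split}
d(W,S)=\max\{&3-\dim(W\cap B),\\ &\dim A-\dim(W\cap A)\}.
\end{split}
\end{equation}
Equality is attained by extending $A$ to dimension three with vectors from $W\cap B$ for as long as possible, and with vectors from $B$ afterwards.

If $I_t=[A',B']$ is a single position, nothing remains to be shown. Otherwise, $\dim A'=2$ or $\dim B'=4$. For $W\in I_t$ and any subspace $N$, we have, respectively,
\begin{align*}
\dim(W\cap N)&=\dim(A'\cap N)+\mathbf 1[W\subseteq A'+N],\\
\dim(W\cap N)&=\dim(B'\cap N)-1+\mathbf 1[B'\cap N\subseteq W].
\end{align*}
So a lower bound on $\dim(W\cap N)$ defines a possibly empty subinterval of $I_t$. By~\eqref{eq:dist}, the set $\{W\in I_t:d(W,S)\le\delta\}$ is the intersection of two such intervals, and hence an interval. Take the least $\delta\in\{0,1,2,3\}$ for which it is nonempty. All of this takes a bounded number of sums and intersections of subspaces of $\mathbb R^6$.
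\end{proof}

This leads to the following procedure, called a \emph{sweep}:
\begin{enumerate}
\item Set $S_0=I_0$. For $t=1,\dots,L+1$, let $S_t$ be the set of members of $I_t$ closest to $S_{t-1}$, and let $\delta_t$ be their distance from $S_{t-1}$.
\item Pick any $W_{L+1}\in S_{L+1}$. Going backwards, pick $W_{t-1}\in S_{t-1}$ closest to $W_t$.
\item Connect consecutive positions by entanglers as in Lemma~\ref{lem:geo}, and insert the crossing gates.
\end{enumerate}

\begin{theorem}\label{thm:pair}
A sweep returns a $Q$-rewrite with $\sum_t\delta_t$ internal entanglers, and no $Q$-rewrite has fewer. It takes time linear in the number of gates touching $Q$.
\end{theorem}

\begin{proof}
Let $g_t(W)$ be the least length of a walk that visits $I_0,\dots,I_t$ in order and then ends at an arbitrary position $W$. We claim that
\[
g_t(W)=\delta_1+\dots+\delta_t+d(W,S_t).
\]
This holds for $t=0$. By induction,
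\[
g_t(W)=\sum_{j<t}\delta_j+\min_{W'\in I_t}\bigl(d(S_{t-1},W')+d(W',W)\bigr).
\]
Any two members of $I_t$ are at distance at most one, since they contain a common plane or lie in a common four-dimensional space. Replacing $W'\notin S_t$ by a member of $S_t$ therefore lowers the first distance by at least one and raises the second by at most one. So the minimum is attained in $S_t$, which proves the claim.

By Lemma~\ref{lem:geo}, the optimum is $\sum_t\delta_t$. The backward pass attains it because $d(W_t,S_{t-1})=\delta_t$ for all $W_t\in S_t$. The running time follows from Lemma~\ref{lem:proj}.
\end{proof}

On a fixed-angle device, translating the result at most doubles the count and so gives a $2$-approximation. The sweep also improves on the standard worst-case counts. For $L+1$ arbitrary two-qubit blocks separated by $L$ crossing gates, blockwise synthesis uses up to $3L+3$ entanglers~\cite{vidal}. Passing a diagonal gate from block to block~\cite{shende} uses up to $2L+3$.

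\begin{corollary}
If all crossing gates touch the same wire, a sweep leaves at most $\lceil 3L/2\rceil+3$ variable-angle entanglers on $Q$.
\end{corollary}

\begin{proof}
Let this be wire $1$, so that $I_t=[A_t,\mathbb R^6]$ and $\delta_t\le2$ for $1\le t\le L$. Suppose $\delta_t=2$ with $t<L$, and pick $W\in S_{t-1}$. By~\eqref{eq:dist}, $W\cap A_t=0$. All positions $A_t+\langle y\rangle$ with $0\ne y\in W$ belong to $S_t$. They cover the five-dimensional space $A_t+W$, which meets the plane $A_{t+1}$ nontrivially. Hence $\delta_{t+1}\le1$. Together with $\delta_{L+1}\le3$, the bound follows.
\end{proof}

\subsection{Near-Optimal Optimization of Larger Clusters}

The next result holds for both kinds of devices and both cost conventions. In particular, it accounts for single-qubit errors.

\begin{theorem}\label{thm:cluster}
Fix $q$, $\kappa$, and $\varepsilon>0$. For any connected set $Q$ of at most $q$ qubits, a $Q$-rewrite of internal cost at most $(1+\varepsilon)\OPT_Q$ can be computed in time linear in the number of gates touching $Q$.
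\end{theorem}

\begin{proof}
Since $Q$ is connected, every unitary on $Q$ has an exact native circuit whose size is bounded in terms of $q$~\cite{barenco}. Let $\Delta$ be this bound times the largest gate cost, and set $K=\Delta/\varepsilon$.

\emph{Algorithm.} Start with $s_1=0$. Given $s_j$, find the longest range $s_j,\dots,s_{j+1}-1$ that is served by a walk of cost at most $K$, and take a cheapest walk for it. The first stop of this walk is unrestricted, so the range is nonempty. Repeat until $L+1$ is served, say by the $p$-th walk, of cost $c$. Join consecutive walks at a cost of at most $\Delta$ each.

\emph{Quality.} The result costs at most $(p-1)(K+\Delta)+c$. By maximality of the ranges, an optimal walk spends more than $K$ between serving $s_j$ and serving $s_{j+1}$, for each $j<p$. It spends at least $c$ after serving $s_p$. Thus $\OPT_Q\ge(p-1)K+c$, which gives the factor $1+\varepsilon$.

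\emph{Running time.} Let $\mathcal Z_w$ be $\{Z_w\}$ if only $Z$-rotations are free, and the real span of $X_w,Y_w,Z_w$ otherwise. A stop $V$ serves $t\in\{1,\dots,L\}$ exactly if $VE_tV^\dagger\in\mathcal Z_{w_t}$. Each $\mathcal Z_w$ is an affine space. So whether $V$ serves $s,\dots,t$ depends only on the affine hulls of the sets $\{E_j:s\le j\le t,\ w_j=w\}$ for $w\in Q$, and on whether the range includes $0$ or $L+1$.

Call $t$ a \emph{breakpoint} for $s$ if adding it to the range changes these data. For dimension reasons, each $s$ has $O(q4^q)$ breakpoints. They lie among $s$ and the breakpoints for $s+1$, and they determine the hulls. One backward scan therefore computes all of them in linear time.

Going through the stops of a walk in order, each nonempty range can be extended until just before its next breakpoint, or to the end. This only relieves later stops. Moreover, a walk of cost at most $K$ has a number of steps bounded in terms of $q,\kappa,\varepsilon$. So each $s_j$ leaves a bounded number of choices for the types and locations of the paid gates and for the ranges of the stops. Each choice is a system of real polynomial equations of bounded size and degree in the matrix entries. Such a system can be decided, and solved if feasible, with a bounded number of operations~\cite{bpr}.
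\end{proof}

\subsection{Related Work}

The closest work is the symbolic peephole optimization of Bravyi, Shaydulin, Hu, and Maslov~\cite{bravyi}. It projects a Clifford circuit onto two or three qubits, treats crossing gates as symbolic Pauli gates, and runs a dynamic program over the finitely many Clifford states. Our walk model is the continuous counterpart of that reduction. What we add is the solution of the continuous problem and the comparisons in Section~\ref{sec:study}.

Optimal synthesis of a single two-qubit block is classical~\cite{vidal}, and so is moving diagonal factors between blocks~\cite{shende}. The $SO(6)$ representation has been used for optimal synthesis of isolated two-qubit circuits over a discrete gate set~\cite{glaudell}. Arora et al.~\cite{arora} guarantee that a given optimizer cannot improve any short segment of a circuit. Morse et al.~\cite{morse} select an optimal partition among enumerated blocks. Our optimum ranges over the whole duration of a circuit, across any number of crossing gates.

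Recent pass selectors~\cite{predictor,mills,tuniq,qtuner}, rewrite searches~\cite{guoq,qsymb}, and studies of pass order~\cite{to} establish the quality of their output experimentally. We are not aware of a guarantee for any of them relative to all pass sequences.

\section{Comparison with Pass-Ordering Policies}\label{sec:study}

So far, one set of qubits has been rewritten at a time. We now turn to flows that act everywhere in the circuit.

\subsection{Instantiation}

The input is an executable circuit $C_0$. It may come straight from mapping, or it may be the final output of any compiler cited above. We consider two compilers:
\begin{itemize}
\item The \emph{sweep compiler} sweeps each coupler, in decreasing order of their entangler counts in $C_0$, and then translates to native gates.
\item The \emph{tile compiler} applies to subgraphs of the square lattice, which include heavy-hex devices. It cuts the lattice into $h\times h$ tiles and applies Theorem~\ref{thm:cluster} to each connected component of each tile. It keeps the best result over the $h$ diagonal shifts of the tiling, following the shifting technique of~\cite{hochbaum}.
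\end{itemize}
Both return $C_0$ if they do not improve it. By construction, they never lose to the compiler that supplied $C_0$.

We compare them with two classes of flows. A \emph{$(q,T,\lambda)$-flow} is a sequence $C_0,\dots,C_T$ of executable circuits, each of cost at most $\lambda\cost(C_0)$. In every round, arbitrary $Q$-rewrites are applied to disjoint connected sets of at most $q$ qubits. No library of passes is fixed, and the rewrites may be chosen with full knowledge of the circuit. For instance, resynthesizing or cancelling independently on all couplers of the lattice takes four rounds with $q=2$, one per color of an edge coloring. Cascading edits and reorderings of the gate list take further rounds.

A \emph{conventional flow of width $q$} acts on fixed-angle circuits with free single-qubit gates and unrestricted connectivity. It is any finite sequence of the following steps:
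\begin{enumerate}
\item[(a)] Exchange two consecutive commuting gates.
\item[(b)] Replace consecutive gates on at most two qubits by an equivalent circuit with no more entanglers.
\item[(c)] Replace consecutive gates on at most $q$ qubits by a circuit with fewer entanglers that is equivalent up to a permutation of these qubits.
\end{enumerate}
Width $3$ is our model of the twelve optimization actions of~\cite{source} on unmeasured CNOT circuits. It includes commutative cancellation, block consolidation, Clifford simplification with wire swaps, and three-qubit squashing, and it grants them perfect synthesis.

\subsection{Results}

First, no policy with a bounded number of local rounds can be substantially ahead of the tile compiler.

\begin{theorem}\label{thm:lattice}
Fix $q,T,\lambda,\kappa$, and $\varepsilon>0$. For every circuit $C_0$ on a subgraph of the square lattice, the tile compiler computes in linear time a circuit $C^*$ with
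\[
\cost(C^*)\le\cost(C_T)+\varepsilon\cost(C_0)
\]
for all $(q,T,\lambda)$-flows simultaneously. Equivalently, $F(C^*)\ge F(C_T)F(C_0)^\varepsilon$. The constant in the running time does not depend on the number of qubits.
\end{theorem}

\begin{proof}
Use $h=\lceil8(Tq+1)(T+1)\lambda/\varepsilon\rceil$ and accuracy $\varepsilon/2$ in Theorem~\ref{thm:cluster}. This gives the running time.

Fix a flow and a shift. Let $\mu(a)$ be the $\ell_\infty$-distance from qubit $a$ to the nearest lattice point outside its tile. It differs by at most one between coupled qubits. Set $\Omega_\tau=\{a:\mu(a)>\tau q+1\}$. Starting from $\tilde C_0=C_0$, imitate the flow, but in round $\tau$ execute only the rewrites with $Q\subseteq\Omega_{\tau-1}$.

We claim that $\tilde C_\tau$ and $C_\tau$ have the same list of gates touching $\Omega_\tau$. Assume this for $\tau-1$. Each executed rewrite then finds the same gates touching its set $Q$. It can be copied at the same list positions and is valid by Lemma~\ref{lem:view}. A skipped set contains a qubit with $\mu\le(\tau-1)q+1$. Being connected and of size at most $q$, it misses $\Omega_\tau$. This proves the claim.

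Call a qubit or a coupler a \emph{site}. On any site, $\tilde C_T$ has the same gates as some $C_\tau$, namely the one after the last executed rewrite containing the site, or $C_0$. On a site that meets $\Omega_T$, it has the same gates as $C_T$. A given qubit lies outside $\Omega_T$ for at most $4(Tq+1)$ of the $h$ shifts. Averaging shows that, for some shift,
\begin{align*}
\cost(\tilde C_T)&\le\cost(C_T)+\frac{4(Tq+1)}h\sum_{\tau=0}^T\cost(C_\tau)\\
&\le\cost(C_T)+\tfrac\varepsilon2\cost(C_0).
\end{align*}

Every executed set is connected and lies in $\Omega_0$, so it lies in one component of one tile. Hence $\tilde C_T$ arises from $C_0$ by one rewrite per component. The least cost $c^*$ attainable in this way is therefore at most $\cost(\tilde C_T)$, and it is also at most $\cost(C_0)$. By Theorem~\ref{thm:cluster},
\[
\cost(C^*)\le(1+\tfrac\varepsilon2)c^*\le\cost(\tilde C_T)+\tfrac\varepsilon2\cost(C_0).\qedhere
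\]
\end{proof}

Second, the sweep compiler can be far ahead of the best conventional flow, although it only ever rewrites two qubits at a time.

\begin{theorem}\label{thm:gap}
For all $k,r\ge1$, every conventional flow of width $k+1$ leaves $B_{k,r}$ with $(2k+4)r$ fixed-angle entanglers. The sweep compiler leaves at most $12\cdot2^k-8$.
\end{theorem}

\begin{proof}
\emph{Step 1: Realizations of $P$ have coordinate axes.} Consider any realization of $P$ by two fixed-angle entanglers. Let $\Pi_0,\Pi_1,\Pi_2$ be the orthogonal projectors onto its three positions. A fixed-angle step removes one direction from a position and adds one orthogonal to that position. So $\Pi_1$ commutes with $\Pi_0$ and $\Pi_2$. From
\[
\pos(P)=\langle\cos\alpha\,e_1-\sin\alpha\,f_1,\ \cos\beta\,e_2-\sin\beta\,f_2,\ e_3\rangle,
\]
the operator $\Pi_0\Pi_2\Pi_0$ equals $\operatorname{diag}(\cos^2\alpha,\cos^2\beta,1)$ on $W_0$. These entries are distinct, so $\Pi_1$ is diagonal on $W_0$. The complementary projectors show the same on $W_0^\perp$. The removed and the added direction are the axes of the first entangler, seen from the input. Thus, both are coordinate axes. The same argument applies to $P^\dagger$ and, by inverting the realization, to the last entangler seen from the output.

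\emph{Step 2: Steps (a) and (b) preserve the layers.} Consider all circuits obtained from $B_{k,r}$ by
\begin{itemize}
\item permuting the factors within each layer $G_1$ or $G_2$,
\item realizing each such factor in any way with one entangler, and each $P^{\pm1}$ in any way with two, and
\item regrouping single-qubit gates along the wires.
\end{itemize}
A window of consecutive gates with entanglers from two different layers $P^{\pm1}$ contains a whole layer $G_1$ or $G_2$. It therefore spans at least $k+2$ qubits. So step (b) can only exchange one realization of a factor for another, unless it lowers the count, which Step 3 excludes.

Now consider step (a). If it involves a single-qubit gate or stays within one $P^{\pm1}$, it is a regrouping or an instance of (b). Within $G_1$ or $G_2$, it permutes factors. Entanglers of neighboring layers could only be consecutive if their axes on the shared wire agreed. In every realization, the factors of $G_1$ and $G_2$ have the axes $\pm u$ and $\pm v$ there. These are not coordinate axes, so Step 1 rules this out.

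\emph{Step 3: No window can be shortened.} Let $M$ be the unitary of a window on at most $k+1$ qubits. It meets at most one layer of each of the kinds $G_1$, $P^{\pm1}$, and $G_2$. Suppose its entanglers touch $s\ge2$ \emph{active} qubits. It has $s$ entanglers if it contains a whole $P^{\pm1}$, and $s-1$ otherwise.

We use the operator Schmidt rank across a cut of the qubits. This rank is at most $2^j$ if $j$ entanglers cross the cut, and it cannot grow when qubits are projected onto fixed states. Each leaf meets at most one entangler of the window. Fixing it to an eigenstate of that entangler's axis removes the leaf and turns the entangler into a single-qubit gate. By fixing all leaves, or all but one, we obtain two facts:
\begin{itemize}
\item $M$ has rank at least $2$ across every cut that splits the active qubits.
\item If the window contains a whole $P^{\pm1}$, then $M$ has rank at least $4$ across every cut that separates qubits $1$ and $2$. Indeed, $1,XX,YY,ZZ$ all have nonzero coefficients in $P$.
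\end{itemize}

Let a replacement circuit implement $\pi M$ for a wire permutation $\pi$. We show that $\pi$ preserves every cut crossed by at most one of its entanglers. An entangler conjugates $O\otimes1$ to $O_0\otimes|0\rangle\langle0|+O_1\otimes|1\rangle\langle1|$, where $O_0$ and $O_1$ are conjugate to $O$. So the replacement cannot move a non-scalar operator entirely to the other side of the cut. Since $M$ maps some $\sigma_n$ of each leaf to an operator on the same leaf, no leaf changes sides. If qubits $1$ and $2$ traded sides, fixing the leaves would give $\mathrm{SWAP}\cdot R^{xx}(\alpha')R^{yy}(\beta')$ up to single-qubit gates, where $(\alpha',\beta')$ is $(0,0)$, $(\frac\pi2,0)$, or $\pm(\alpha,\beta)$. Its coefficients of $1,XX,YY,ZZ$ have the real parts $\frac12\cos\frac{\alpha'\pm\beta'}2\ne0$. Its rank would be $4$, which is impossible.

By the first fact, the replacement must therefore connect all active qubits, so it has at least $s-1$ entanglers. If it has exactly $s-1$, they form a tree on the active qubits. If the window contains a whole $P^{\pm1}$, an edge on the tree path from qubit $1$ to qubit $2$ defines a cut that contradicts the second fact. Hence no replacement is shorter, and the count never changes.

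\emph{Step 4: The sweep compiler.} The pair $\{1,2\}$ is swept first. By Example~\ref{ex:walk} and Theorem~\ref{thm:pair}, at most two entanglers remain on it.

Call a stretch of wire $1$ a \emph{run} if it consists of entanglers to leaves not yet swept, separated by single-qubit unitaries that commute with $Z$. By Lemma~\ref{lem:view}, successive crossing gates on a wire with equal $E_t$ are separated by such a unitary after any rewrite of a pair, unless an internal entangler lies between them. So the first sweep leaves at most three runs.

Suppose there are $\nu$ runs when $\{1,a_l\}$ is swept. Within a run, the entanglers of this pair commute with everything between them and can be merged. The sweep thus leaves at most $\nu$ of them. All crossing gates of a run have the same $E_t$, so at most $2\nu$ runs remain. In total, at most $3(2^k-1)$ entanglers remain between qubit $1$ and its leaves. The same holds for qubit $2$. This gives at most $6\cdot2^k-4$ entanglers, and translation to a fixed angle at most doubles this number.
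\end{proof}

\begin{example}
Let $k=2$ and $r=50$, with free single-qubit gates and an entangler fidelity of $0.99$. Every conventional flow of width three ends with $400$ entanglers and an expected fidelity of $0.99^{400}<0.02$. The sweep compiler attains at least $0.99^{40}>0.66$.
\end{example}

These guarantees have limits. They do not say how often a strict gain occurs on benchmark suites, so they provide no empirical counterpart to the $73\%$ of~\cite{source}. Device selection and mapping are taken as given. Whole-circuit resynthesis, such as the ZX-based action of~\cite{mills}, lies outside both classes of flows. Theorem~\ref{thm:gap} does not cover searches that accept cost-neutral rewrites on wide windows or cost-increasing ones. Such tools can still supply $C_0$. Finally, a sweep needs only linear algebra in dimension six, but its rank tests assume exact arithmetic. The constants in Theorems~\ref{thm:cluster} and~\ref{thm:lattice} are too large for practical use.

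\section{Conclusions}\label{sec:concl}

We described the rewrites of a group of qubits as constrained walks and optimized over these walks directly. For a pair of qubits with variable-angle entanglers, this settles phase ordering exactly and in linear time. For larger groups and for lattice devices, it gives guarantees relative to entire classes of policies, on every input and without training. The separation result shows that choosing the order of conventional passes perfectly can still miss almost all of the possible savings. Adding the sweep to the action set of a learned compiler, and measuring its effect, is the natural next step.

\end{document}
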